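# Logarithmic thermodynamics and splitting of the spin velocities of one-dimensional repulsive SU(N) fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the low temperature thermodynamics of the one-dimensional repulsive $SU(N)$ Fermi gas at any coupling, in a weak Zeeman field $h$ with unequal level spacings. The $N-1$ spin seas then have different Fermi points, and the thermodynamic Bethe ansatz leads to a matrix Wiener–Hopf problem. We factorize its kernel explicitly and keep the interaction between the two ends of each sea. We prove that the ground state pressure and all spin velocities have complete asymptotic expansions in a running coupling $\alpha\sim 1/(2N\ln|h|^{-1})$, and we give them in closed form through $\alpha^3$. The spin velocities, which are degenerate in earlier treatments, split at order $\alpha^3$. For three components the mode with the smaller level spacing is the faster one. The $T^2$ term of the pressure follows with an error bound that is uniform in the field.

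## 1. Introduction

Alkaline-earth atoms in one-dimensional (1D) tubes realize Fermi gases with $SU(N)$ symmetry [1]. With a contact interaction the model is solved by the Bethe ansatz [2], and its equilibrium is described by the thermodynamic Bethe ansatz (TBA) equations [3]. At low temperature $T$, each gapless mode of velocity $v$ is expected to add $\pi T^2/6v$ to the pressure [4].

He, Lee, Guan, Batchelor and Wang [5] derived such a formula by the Wiener–Hopf method of [6]. They treated $N=3$, strong repulsion and equally spaced Zeeman levels, and found one charge mode and two spin modes of equal velocity. Jiang, He and Guan [7] extended the calculation to all $N$ and all couplings. In our notation their result is

$$P\simeq \bar P+\frac{|h|^2}{2\pi v_s}+\frac{\pi T^2}{6}\Big(\frac1{v_c}+\frac{N-1}{v_s}\Big).\tag{1}$$

Both papers drop the interaction between the two ends of a spin sea. This interaction decays only as the inverse square of the rapidity, so the corrections to (1) are logarithmic in the field. They are well understood for $SU(2)$ [8]. Leading logarithms are also known for $SU(N)$ models, in particular when the levels split into two degenerate groups [9, 10].

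A generic field is harder, because different Fermi points put phase factors into the matrix kernel. Reference [5] uses only the existence of its Wiener–Hopf factors. Reference [7] diagonalizes it by a constant matrix, which commutes with the phases only if the Fermi points coincide. For the related equations of the principal chiral model, solutions are known for one special field direction [11] and at large $N$ [12].

In this paper we obtain the logarithmic corrections to (1) to all orders, for every $N$, every repulsion and every nondegenerate field direction. To our knowledge the direction-dependent terms and the splitting of the spin velocities are new. We take the TBA equations as the definition of the thermodynamics and prove everything from there.

Three ideas come from earlier work. Bazhanov, Lukyanov and Tsvelik [13] found that the polynomial $\prod_a(p-h_a)$ governs the Coqblin–Schrieffer impurity model in arbitrary fields, a problem whose seas have only one end. The identity behind our factorization is a case of the twisted period relations of Cho and Matsumoto [14], which we prove directly. The treatment of two ends by an integral equation on a branch cut follows the scalar method of [15].

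Section 2 presents the TBA equations and their ground state. Section 3 solves the spin part. Section 4 states and proves the main theorem, and Section 5 concludes. Two technical proofs are given in the appendices.

## 2. The model and its thermodynamic Bethe ansatz

With $\hbar=2m=1$, the Hamiltonian is

$$\mathcal H=-\sum_j\partial_{z_j}^2+2c\sum_{j<l}\delta(z_j-z_l)-\sum_{a=1}^N(\mu+h_a)N_a .\tag{2}$$

The field $h$ lies in $V=\{h\in\mathbb R^N:\sum_ah_a=0\}$, and $|h|$ is its Euclidean norm. We fix $N\ge2$ and $c,\mu,\epsilon>0$. We assume that $|h|$ is small and that

$$H_r:=h_r-h_{r+1}\ge\epsilon|h|,\qquad r=1,\dots,N-1.$$

Constants in $O(\cdot)$ and $\asymp$ depend only on $N,c,\mu,\epsilon$, and on the order of an expansion. Unmarked norms are supremum norms.

We measure all rapidities in the variable $x=2\pi k/c$. Put $\tilde f(s)=\int e^{-sx}f(x)\,dx$ and $\hat f(\omega)=\tilde f(\mathrm i\omega)$. The kernels are

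$$\hat a_n=e^{-\pi n|\omega|},\qquad \hat S=\frac1{2\cosh\pi\omega},\qquad \hat\Theta_{nm}=\coth(\pi|\omega|)\,(\hat a_{|n-m|}-\hat a_{n+m}).$$

Write $L(\phi)=T\ln(1+e^{-\phi/T})$, $L_{r,n}=L(\phi_{r,n})$ and $L_{0,n}=L_{N,n}=0$. The TBA equations [3, 5, 7] are

$$\begin{aligned}
\varepsilon&=k^2-\mu-h_1-\sum_n a_n*L_{1,n},\\
\phi_{r,n}&=nH_r-L_{r,n}-\delta_{r1}\,a_n*L(\varepsilon)+\sum_m\Theta_{nm}*\big[L_{r,m}-S*(L_{r-1,m}+L_{r+1,m})\big].
\end{aligned}\tag{3}$$

The pressure is $P=\frac{c}{4\pi^2}\int L(\varepsilon)\,dx$. We abbreviate (3) as $\phi=d+K*L(\phi)$, with $\phi_0=\varepsilon$ and $K$ symmetric. Component $j$ has string length $n_j$, and $n_0=1$.

At $T=0$ we have $L(\phi)=-\phi^-$, where $\phi^-=\min(\phi,0)$ and $\phi^+=\max(\phi,0)$. Set $\phi_r=\phi_{r,1}$ and $\phi_N=0$. If the longer strings are positive, inverting $\Theta_{11}=1+a_2$ gives

$$\varepsilon=k^2-\mu-h_1+a_1*\phi_1^-,\qquad
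\phi_r=\tfrac12H_r+a_1*S*\phi_r^++S*(\phi_{r-1}^-+\phi_{r+1}^-).\tag{4}$$

The other equations then give $\phi_{r,n}=(n-1)H_r+a_{n-1}*\phi_r^+$ for $n\ge2$, which is indeed positive.

Let $\mathbf J$ be the adjacency matrix of the path with $N-1$ vertices. Define

$$\mathbf C(s)=2\cos\pi s-\mathbf J,\qquad \hat R(\omega)=e^{\pi|\omega|}\mathbf C(\mathrm i\omega)^{-1},\qquad \hat S_r=\frac{\sinh\pi(N-r)\omega}{\sinh\pi N\omega},\qquad F=a_1*S_1 .$$

The kernel $R-1$ and its derivatives are integrable. The kernel $F$ is positive, with integral $1-1/N$. With $m_r=\sin(\pi r/N)$,

$$S_r(x)=\frac{m_r}{2\pi N[\cosh(x/N)-\cos(\pi r/N)]}=\frac{m_r}{\pi N}e^{-|x|/N}+O(e^{-2|x|/N}).\tag{5}$$

Put $y_r=h_1+\dots+h_r$ and $D_r=S_r*|\varepsilon^-|$. A Fourier transformation turns (4) into

$$\phi_r^-+(R*\phi^+)_r=y_r-D_r,\qquad \varepsilon=k^2-\mu+F*\varepsilon^--\sum_rS_r*\phi_r^+ .\tag{6}$$

The matrix $1+\hat K$ is positive definite for $\omega\neq0$. Indeed, its spin block is $\hat\Theta\otimes(1-\hat S\mathbf J)$, where $\hat\Theta^{-1}_{nm}=\delta_{nm}-\hat S\delta_{|n-m|,1}$, and its Schur complement is $1-\hat F\ge1/N$. Since $L(\phi)$ decreases and $\phi+L(\phi)$ increases, two solutions of (3) satisfy $\int\delta L\cdot(1+K)*\delta L\le0$ whenever $\sum_jn_j\|\delta L_j\|_2<\infty$. Solutions are therefore unique in this sense, at every $T\ge0$.

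A bar denotes zero field. Let $\bar\chi$ be the indicator of $\{\bar\varepsilon<0\}$. The equations

$$\bar\varepsilon=k^2-\mu+F*\bar\varepsilon^-,\qquad \bar\rho=\frac c{4\pi^2}+F*(\bar\chi\bar\rho)$$

are solved by contraction. They define the pressure $\bar P$, the charge velocity $v_c=\bar\varepsilon'/2\pi\bar\rho$ at the Fermi point, and the constants

$$M=\frac1{\pi N}\int|\bar\varepsilon^-|e^{x/N}dx,\quad M'=\frac1{\pi N}\int\bar\chi\bar\rho\,e^{x/N}dx,\quad v_s=\frac{M}{2\pi NM'},\quad \Lambda=\frac{\pi M}{(Ne)^{1/N}\Gamma(1/N)}.\tag{7}$$

The running coupling $\alpha$ is the small root of

$$\frac1\alpha+2\ln\alpha=2N\ln\frac\Lambda{|h|}.\tag{8}$$

**Lemma 1.** *Equations (4) have an even solution that is nondecreasing in $|x|$. Each $\phi_r$, $0\le r\le N-1$, is negative exactly on an interval $|x|<B_r$. For $r\ge1$ we have $\phi_r\le H_r$ and $e^{-B_r/N}\asymp|h|$. On bounded intervals, $\varepsilon-\bar\varepsilon$ and its derivative are $O(|h|^2)$.*

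*Proof.* The kernels in (4) are positive, even and decreasing in $|x|$. So the right side is increasing in $\phi$ and preserves even functions that are nondecreasing in $|x|$. With $\mu_1=\mu+h_1$, the functions $(k^2-\mu_1,\,H_r)$ form a supersolution and $(k^2-N\mu_1,\,-(N-r)\mu_1)$ form a subsolution. Monotone iteration gives a solution between them, which is real analytic because the kernels are. It follows that $B_0\asymp1$, that $\varepsilon'(B_0)\asymp1$, and that $D_r\asymp e^{-|x|/N}$.

By (4), $|\phi_r^-|\le S*(|\phi_{r-1}^-|+|\phi_{r+1}^-|)$. The operator $S\mathbf J$ has spectral radius $\cos(\pi/N)<1$, so iteration gives $|\phi_r^-|\le D_r$. Inserting this in (4) gives $\phi_r\ge H_r/2-D_r$. On the other hand, (6) gives $\phi_r=-D_r+O(|h|)$. Hence $\phi_r$ has a single positive zero $B_r$, and $D_r(B_r)\asymp|h|$.

Finally, $S_r*\phi_r^+$ and its derivative are $O(|h|^2)$ on bounded intervals. The last claim follows from (6), since $F$ is a contraction. ∎

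Let $\chi_j$ be the indicator of $\{\phi_j<0\}$ in the ground state. The densities and velocities are defined as usual by

$$\rho_j+(K*\chi\rho)_j=\frac c{4\pi^2}\delta_{j0},\qquad v_r=\frac{\phi_r'(B_r)}{2\pi\rho_r(B_r)}.\tag{9}$$

## 3. Wiener–Hopf solution of the spin sector

### 3.1. Factorization for unequal Fermi points

Let $\eta\in V$ with $\eta_1>\dots>\eta_N$, and put $\Pi_\eta(p)=\prod_a(p-\eta_a)$. Let $p_r$ be its critical point in $I_r=(\eta_{r+1},\eta_r)$. Let $e_r$ be the unit vector with components positively proportional to $1/(\eta_a-p_r)$. With $\ell=\Pi_\eta'/\Pi_\eta$ we have

$$\sum_a\frac1{(p-\eta_a)(q-\eta_a)}=\frac{\ell(p)-\ell(q)}{q-p},\qquad \ell(p_r)=0.\tag{10}$$

Hence the $e_r$ form an orthonormal basis of $V$.

The following fact is classical [16].

**Lemma 2.** *There is an $\eta$ with $|\Pi_\eta(p_r)|=e^{-B_r}$ for all $r$. Moreover, $\xi=\Lambda\eta/|h|$ stays in a compact subset of the chamber $\xi_1>\dots>\xi_N$.*

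*Proof.* The gradient of $\ln|\Pi_\eta(p_r)|$ is a nonzero multiple of $e_r$, so the map from $\eta$ to these logarithms is open. By homogeneity, $\max_r|\Pi_\eta(p_r)|\asymp|\eta|^N$. Also $|\Pi_\eta(p_r)|\le|I_r|^2(2|\eta|)^{N-2}$. The map is therefore proper, and so it is onto. The same two bounds and Lemma 1 give the second claim. ∎

For this $\eta$, define

$$Z_{ra}(s)=s\int_{I_r}|\Pi_\eta(p)|^s\frac{dp}{\eta_a-p},\qquad G(s)=\frac{s^se^{-s}}{\Gamma(1+s)}\,Z(s).\tag{11}$$

The rows of $Z$ lie in $V$, so we regard $Z$ and $G$ as maps from $V$ to $\mathbb R^{N-1}$.

**Proposition 3.**

*(i) $Z$ continues analytically to $\mathrm{Re}\,s>-1$. For $|\mathrm{Re}\,s|<1/N$ and real $\omega$,*

$$\mathbf C(s)=\frac{\sin\pi s}{\pi s}Z(-s)Z(s)^{\mathsf T},\qquad \hat R(\omega)^{-1}=G(\mathrm i\omega)G(-\mathrm i\omega)^{\mathsf T}.\tag{12}$$

*(ii) Let $O$ be the matrix with rows $e_r$. Then $\mathrm{diag}(e^{B_rs})G(s)-O$ and $[\mathrm{diag}(e^{B_rs})G(s)]^{-1}-O^{\mathsf T}$ are Laplace transforms of functions on $(0,\infty)$ with $L^1$ norm $O(1)$.*

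*(iii) Let $(\Omega_\eta z)_a=\sum_{b\ne a}(z_a-z_b)\ln|\eta_a-\eta_b|$. Then*

$$G(0)^{\mathsf T}y=h,\qquad M\,G(1/N)^{\mathsf T}m=\Lambda\eta,\qquad Z(s)=Z(0)\,[1+s\Omega_\eta+O(s^2)].\tag{13}$$

The proof is in Appendix A. By (ii), $G$ is the Laplace transform of a finite matrix measure $\mathbf g(dx)$ whose row $r$ is supported on $[B_r,\infty)$.

### 3.2. Coupling the two ends

Let $Z_\xi$ be the matrix (11) with $\eta$ replaced by $\xi$. Define

$$w(\sigma)=\sigma^{2\alpha\sigma}e^{-\sigma}E(\alpha\sigma),\qquad E(s)=\frac{e^{-2s}}{\Gamma(1+s)^2}Z_\xi(-s)^{-1}Z_\xi(s),\qquad \langle U\rangle=\int_0^{1/(2N\alpha)}w(\sigma)U(\sigma)\,d\sigma.\tag{14}$$

The matrix $E$ is analytic in $s$ and $\xi$ on this range, by (12). In particular $\int\|w(\sigma)\|\,d\sigma=O(1)$.

**Lemma 4.** *Let $f$ be bounded, and even (upper sign) or odd (lower sign). Suppose that $f_r=0$ for $|x|<B_r$ and that $(R*f)_r=q_r$ for $x>B_r$, with $q$ bounded and continuous. Write the part of $f$ on $x>0$ as $\mathbf g*u$, where $u:(0,\infty)\to V$. Put $U(\sigma)=s\tilde u(s)$ at $s=\alpha\sigma$. Then*

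$$u(t)\mp\alpha\langle e^{-\alpha\sigma t}U\rangle=\int\mathbf g(dx)^{\mathsf T}q(t+x)+O(|h|\,\|u\|).\tag{15}$$

*Furthermore $f_r(B_r+0)=e_r\cdot u(0)$, and $\|f\|=O(\max_r\sup_{x>B_r}|q_r|)$.*

*Proof.* By Proposition 3(ii), $u$ exists, $\|u\|\asymp\|f\|$, and the boundary value is as stated.

Apply the operation $q\mapsto\int\mathbf g(dx)^{\mathsf T}q(t+x)$, for $t>0$, to $R*f$. It samples component $r$ only beyond $B_r$. By (12), the right half of $f$ contributes $u(t)$. The left half contributes $\pm\int_0^\infty\mathcal K(t+t')u(t')\,dt'$, where

$$\mathcal K(t)=\iint\mathbf g(dx)^{\mathsf T}R(t+x+x')\,\mathbf g(dx').$$

For $x>0$ we have $R(x)=\pi^{-1}\mathrm{Re}\int_0^\infty(\hat R-1)e^{\mathrm i\omega x}d\omega$. Move the path up the imaginary axis to $\mathrm i/2N$ and then parallel to the real axis. No pole is crossed, and

$$R(x)=-\frac1\pi\int_0^{1/2N}\sin(\pi s)\,\mathbf C(s)^{-1}e^{-sx}ds+O(e^{-x/2N}).$$

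Now use (12), the scaling $Z(s)=(|h|/\Lambda)^{Ns}Z_\xi(s)$, and Lemma 1. They give

$$\mathcal K(t)=-\int_0^{1/2N}s^{1+2s}\Big(\frac{|h|}\Lambda\Big)^{2Ns}E(s)\,e^{-st}ds+O(|h|e^{-t/2N}).$$

By (8), the main integrand equals $s\,w(s/\alpha)e^{-st}$. This proves (15). Since $|U|\le\|u\|$, the bracket term in (15) is $O(\alpha\|u\|)$, and the bound on $f$ follows. ∎

### 3.3. The linear equations

**Lemma 5.** *The operator $1+K\chi$ is invertible on even continuous functions with norm $\sup_j\|f_j\|/n_j$, and its inverse is $O(1)$. The hole densities $\rho_r^h=(1-\chi_r)\rho_r$, $r\ge1$, are $O(|h|)$. On bounded intervals $\rho_0-\bar\rho=O(|h|^2)$.*

*Proof.* Let $f+K*\chi f=q$ and $f_r^h=(1-\chi_r)f_r$. As in (6),

$$\chi_rf_r+(R*f^h)_r=(R*q)_r+S_r*\chi_0f_0,\qquad f_0=q_0+F*\chi_0f_0+\sum_rS_r*(q_r-f_r^h).\tag{16}$$

Lemma 4 and (5) give $\|f^h\|=O(\|q\|+|h|\,\|\chi_0f_0\|)$. The second equation then gives

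$$\|\chi_0f_0\|\le O(\|q\|)+\big(1-1/N+O(|h|^2)\big)\|\chi_0f_0\|.$$

This bounds $\chi_0f_0$, and (16) bounds $f_0$ and the $f_r$. The longer strings are explicit in terms of these, with $\|K_{jl}\|_1=O(n_j)$. The system for the $N$ components of length one is the identity plus a compact operator, so the bound implies invertibility. For the densities we have $q_r=0$, and the same estimates give the last two claims. ∎

## 4. Low temperature properties and splitting of the spin velocities

Let $\nu=h/|h|$ and $\Omega=\Omega_\nu$. In the next two formulas and in (21), $p_r$ denotes the critical points of $\Pi_\nu$. Put

$$\tau_r=-\frac1N\sum_{a<b}\frac{(\nu_a-\nu_b)^2\ln(\nu_a-\nu_b)}{(\nu_a-p_r)(\nu_b-p_r)}.\tag{17}$$

Since $\sum_a\nu_a/(\nu_a-p_r)=N$, this equals $e_r\cdot\Omega\nu/(e_r\cdot\nu)$, with $e_r$ taken at $\eta=\nu$.

**Theorem.** *Fix $N\ge2$ and $c,\mu,\epsilon>0$. There is a $\kappa>0$ such that, if $0<|h|\le\kappa$, all $H_r\ge\epsilon|h|$, and $0\le T\le\kappa|h|$, then equations (3) have a solution with pressure*

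$$P=\bar P+\frac{|h|^2}{2\pi v_s}\,\mathcal A+\frac{\pi T^2}6\Big(\frac1{v_0}+\sum_{r=1}^{N-1}\frac1{v_r}\Big)+O\Big(\frac{T^3}{|h|}+Te^{-\kappa|h|/T}\Big).\tag{18}$$

*Here $\mathcal A$ is independent of $T$, and $v_0=v_c+O(|h|^2)$.*

*The quantities $\mathcal A$ and $v_r/v_s$, $r\ge1$, have asymptotic expansions in powers of $\alpha$ to all orders. The coefficients are analytic functions of $\nu$ and do not depend on $c$ or $\mu$. The first terms are*

$$\mathcal A=\nu\cdot\Big\{1+2\alpha+(4\Omega+2-4N)\alpha^2+\big[8\Omega^2-16(N-1)\Omega+12N(N-1)\big]\alpha^3\Big\}\nu+O(\alpha^4),\tag{19}$$

$$\frac{v_r}{v_s}=1-2N\alpha^2+4N(N-1-2\tau_r)\,\alpha^3+O(\alpha^4).\tag{20}$$

*The spin Fermi points are*

$$B_r=N\ln\frac\Lambda{|h|}-\ln|\Pi_\nu(p_r)|-N\alpha+O(\alpha^2).\tag{21}$$

### 4.1. Proof

**The dressed energies.** Apply Lemma 4 to $f=\phi^+$. For $x>B_r$, Lemma 1 and (5) give $D_r=Mm_re^{-x/N}+O(|h|^2)$, and the same relation holds after differentiation. Put $\zeta=\Lambda\eta=|h|\xi$. Then (13) and (15) give

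$$u(t)=h-\zeta e^{-t/N}+\alpha\langle e^{-\alpha\sigma t}U\rangle+O(|h|^2).\tag{22}$$

Since $\phi_r(B_r)=0$ for all $r$, we have $u(0)=0$. Define

$$b(\sigma)=\frac{N\alpha\sigma}{1+N\alpha\sigma},\qquad (\mathcal TU)(\sigma)=\int_0^{1/(2N\alpha)}\frac{\sigma}{\sigma+\sigma'}\,w(\sigma')U(\sigma')\,d\sigma'.$$

The operator $\mathcal T$ is uniformly bounded in the supremum norm. Take the Laplace transform of (22), and also its value at $t=0$. Up to errors $O(|h|^2)$, we obtain

$$U=(1-\alpha\mathcal T)^{-1}(h-b\zeta),\qquad \zeta=h+\alpha\langle U\rangle,\qquad \frac{\tilde u(1/N)}N=\frac\zeta2-\alpha\langle bU\rangle.\tag{23}$$

**The ground state pressure.** By Lemma 1, $\varepsilon^--\bar\varepsilon^-$ equals $\bar\chi(\varepsilon-\bar\varepsilon)$ up to $O(|h|^4)$ in $L^1$. Subtract the zero field equation from the second equation of (6) and integrate against $\bar\chi\bar\rho$. This gives

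$$P|_{T=0}-\bar P=\sum_r\int\phi_r^+\,(S_r*\bar\chi\bar\rho)\,dx+O(|h|^4)=2M'\,m\cdot G(1/N)\,\tilde u(1/N)+O(|h|^3).$$

We define $\mathcal A$ by (18) at $T=0$. Then (7), (13) and (23) give

$$|h|^2\mathcal A=\zeta\cdot\big(\zeta-2\alpha\langle bU\rangle\big)+O(|h|^3).\tag{24}$$

**The velocities.** The derivative of $\phi^+$ is odd and satisfies Lemma 4 with $q=-D'$. The hole density is even, and by (16) it satisfies Lemma 4 with $q_r=M'm_re^{-x/N}+O(|h|^2)$. The corresponding functions $u$ are therefore $u_-/N$ and $(M'/M)u_+$, where

$$u_\pm(0)=\zeta\pm\alpha\big\langle(1\mp\alpha\mathcal T)^{-1}b\big\rangle\zeta+O(|h|^2).\tag{25}$$

We have $e_r\cdot\zeta\asymp|h|$, because $\sum_a\eta_a/(\eta_a-p_r)=N$. Thus $\phi_r'(B_r)\asymp|h|$, and

$$\frac{v_r}{v_s}=\frac{e_r\cdot u_-(0)}{e_r\cdot u_+(0)}.\tag{26}$$

The estimate for $v_0$ follows from Lemmas 1 and 5.

**Expansion to all orders.** Expand $w$ and $b$ in $\alpha$ at fixed $\sigma$ through order $n$. On the range of integration the remainders are bounded by $\alpha^{n+1}$ times a polynomial in $\sigma$, with an extra factor $e^{-\sigma}$ for $w$. We also have $0\le\sigma/(\sigma+\sigma')\le1$. Each term of the Neumann series in (23) and (25) therefore has an expansion in powers of $\alpha$, with coefficients analytic in $\xi$. Extending the integrals to infinity changes nothing at any order, and neither do the relative errors $O(|h|)$.

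The middle equation of (23) now reads

$$\xi=\nu+\sum_{j=1}^n\alpha^jf_j(\xi,\nu)+O(\alpha^{n+1}),$$

where the $f_j$ are analytic and depend only on $N$. By Lemma 2 they are evaluated on a compact set. So $\xi=\nu+O(\alpha)$, and repeated substitution expands $\xi$ to any order. Equations (24)–(26) then expand $\mathcal A$ and $v_r/v_s$.

**The first coefficients.** The $s^2$ coefficient of $Z_\xi$ cancels in $Z_\xi(-s)^{-1}Z_\xi(s)$, which equals $1+2s\Omega_\xi+2s^2\Omega_\xi^2+O(s^3)$. Let $\gamma$ be Euler's constant and put $X=\ln\sigma+\gamma-1+\Omega_\xi$. Then

$$w=e^{-\sigma}\big[1+2\alpha\sigma X+\alpha^2\sigma^2(2X^2-\pi^2/6)+\dots\big].$$

The required integrals are listed below, each up to the next power of $\alpha$:

$$\begin{aligned}
\langle1\rangle&=1+2\alpha\Omega_\xi+\alpha^2(4\Omega_\xi^2+4\Omega_\xi-4+\pi^2/3),&\langle b\rangle&=N\alpha+N\alpha^2(2+4\Omega_\xi-2N),\\
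\langle\mathcal T1\rangle&=\tfrac12+2\alpha\Omega_\xi,&\langle\mathcal T^21\rangle&=\tfrac72-\pi^2/3,\\
\langle\mathcal Tb\rangle&=\tfrac13N\alpha,\qquad\langle b\,\mathcal T1\rangle=\tfrac23N\alpha,&\langle b^2\rangle&=2N^2\alpha^2.
\end{aligned}$$

The single integrals are derivatives of the gamma function. The value of $\langle\mathcal T1\rangle$ follows by symmetrization. The other multiple integrals follow by scaling out the sum of the variables. In particular, at $\alpha=0$,

$$\langle\mathcal T^21\rangle=\frac12-2\iint_{0<Y,Y'<1<Y+Y'}\frac{(Y+Y'-1)^2}{YY'}\,dY\,dY'=\frac12-2\Big(\frac{\pi^2}6-\frac32\Big).$$

To first order $\xi=(1+\alpha)\nu+O(\alpha^2)$. This gives (21), and also $\Omega_\xi=\Omega+N\alpha+O(\alpha^2)$ on $V$. Substitution in (23) gives

$$\xi=\Big\{1+\alpha+\big(2\Omega+\tfrac12-N\big)\alpha^2+\big[4\Omega^2+(6-4N)\Omega+2N^2-\tfrac43N-\tfrac12\big]\alpha^3\Big\}\nu+O(\alpha^4),$$

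$$\langle bU\rangle=N\alpha\big[1+\big(\tfrac83+4\Omega-4N\big)\alpha\big]h+O(\alpha^3|h|).$$

Inserting these in (24) gives (19). In (26), the term $\alpha^2\langle\mathcal Tb\rangle\zeta$ is common to numerator and denominator and cancels at order $\alpha^3$. Hence

$$\frac{v_r}{v_s}=1-2\alpha\,\frac{e_r\cdot\langle b\rangle\zeta}{e_r\cdot\zeta}+O(\alpha^4),$$

which is (20). The temperature dependence in (18) is proved in Appendix B. ∎

### 4.2. Consequences

Setting $\alpha=0$ recovers (1). At strong coupling and density $n$, equation (7) gives $v_s\simeq4\pi^3n^2/3Nc$. For $h=(H,0,-H)$ the field term is then $9cH^2/4\pi^4n^2$, as in [5]. For $N=2$, (19) can be written as $1+g/2+O(g^3)$ with $g^{-1}+\frac12\ln g=\ln(2e^{3/4}\Lambda/H_1)$. This is the form known for the Heisenberg chain [8].

The pressure stops being a function of $|h|$ alone at order $\alpha^2$, through

$$\nu\cdot\Omega\nu=\sum_{a<b}(\nu_a-\nu_b)^2\ln(\nu_a-\nu_b).$$

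The spin contribution to the specific heat is raised by the factor $1+2N\alpha^2+O(\alpha^3)$.

By (21), the spin Fermi points are fixed by the critical values of $\Pi_\nu$. They coincide in the weak field limit only when $\Pi_\nu$ is a rescaled Chebyshev polynomial, which is the direction used in [11].

For three components, the critical points of $\Pi_h$ are $\pm\frac13(H_1^2+H_1H_2+H_2^2)^{1/2}$. With $z=H_1/H_2$, equations (17) and (20) give

$$\frac{v_2-v_1}{v_s}=16\alpha^3\,\frac{\sqrt{z^2+z+1}}{z(z+1)}\Big[(2z+1)\ln(1+z)-z(z+2)\ln\Big(1+\frac1z\Big)\Big]+O(\alpha^4).\tag{27}$$

The leading term is odd under $z\to1/z$. The square bracket vanishes at $z=1$, and for $z\ge1$ its derivative is

$$3+2\ln(1+z)-2(z+1)\ln(1+1/z)\ \ge\ 3-2\ln2>0 .$$

So for every fixed ratio $H_1/H_2\ne1$ and every sufficiently weak field, the two spin velocities differ, and the mode with the smaller spacing is faster. The equal spacing studied in [5] is the only ratio at which the $\alpha^3$ splitting vanishes.

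## 5. Conclusion

Equation (1) is the zeroth term of a complete expansion, valid for every $N$, every repulsion and every nondegenerate direction of a weak Zeeman field. The interaction strength and chemical potential enter this expansion only through $v_s$ and $\Lambda$. The spin modes are shifted together at second order and split at third order.

The series are asymptotic, and we make no claim about their convergence. Our estimates are not uniform as two Zeeman levels merge, and they do not cover $T\gtrsim|h|$. In both regimes the longer strings contribute at order $T^2$, and a different analysis is needed.

## Appendix A. Proof of Proposition 3

Write $\Pi=\Pi_\eta$.

**Continuation and large $s$.** Substitute $t=-\ln|\Pi(p)|-B_r$ on both halves of $I_r$. Row $r$ of $Z$ becomes

$$e^{B_rs}Z_r(s)=s\int_0^\infty e^{-st}z_r(t)\,dt .$$

Here $t^{1/2}z_r(t)$ is smooth at $t=0$, with value $\sqrt2\,e_r$. At infinity $z_r$ is a constant plus a term that is $O(e^{-t})$ together with its derivatives. So $Z$ is analytic for $\mathrm{Re}\,s>-1$. Integration by parts gives, uniformly for large $|s|$ with $\mathrm{Re}\,s\ge-\frac12$,

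$$e^{B_rs}Z_r(s)=\sqrt{2\pi s}\,\big(e_r+O(1/s)\big).\tag{A.1}$$

**The inverse of $Z$.** Put $I_0=(\eta_1,\infty)$, $I_N=(-\infty,\eta_N)$ and $\Pi_r=(-1)^r\Pi$. Let $\Gamma_r$ be an upward vertical line through $I_r$. For $\mathrm{Re}\,s>0$ define

$$\mathcal C_r(p)=\frac1{2\pi\mathrm i}\int_{\Gamma_r}\frac{\Pi_r(q)^{-s}}{q-p}\,dq,\qquad W_{ra}(s)=-\mathcal C_r(\eta_a),$$

where the power is continued from $I_r$. Closing the contour shows that $W_0=W_N=0$. By (10) and an integration by parts,

$$\sum_a\frac{W_{ra}}{\eta_a-p}=\ell(p)\,\mathcal C_r(p)+\frac1s\,\mathcal C_r'(p).$$

Hence $Z_{r'}\cdot W_r=\int_{I_{r'}}\partial_p\big(|\Pi|^s\mathcal C_r\big)\,dp$. The endpoints contribute nothing. The function $\mathcal C_r$ drops by $|\Pi|^{-s}$ where $p$ crosses $\Gamma_r$. Therefore

$$W(s)Z(s)^{\mathsf T}=1.\tag{A.2}$$

**Part (i).** Pair $W$ with a vector $v\in V$. The form $\beta=\sum_av_a\,dq/(\eta_a-q)$ is $O(q^{-2})\,dq$ at infinity. So $Wv$ and (A.2) continue to $\mathrm{Re}\,s>-1/N$.

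Take $-1/N<\mathrm{Re}\,s<0$. Let $X_r^\pm$ and $Y_r^\pm$ be the integrals of $\Pi_r^{-s}\beta$ from $\eta_r$ and from $\eta_{r+1}$, respectively, to $\pm\mathrm i\infty$. Cauchy's theorem and the change of branch at $\eta_{r+1}$ give

$$2\pi\mathrm i\,W_r\cdot v=X_r^+-X_r^-=Y_r^+-Y_r^-,\qquad Y_r^\pm-X_r^\pm=-\frac{Z_r(-s)\cdot v}s,\qquad X_{r+1}^\pm=e^{\pm\mathrm i\pi s}Y_r^\pm .$$

Express $W_{r+1}$ through $Y_r^\pm$ and $W_{r-1}$ through $X_r^\pm$, and add. The result is

$$2\cos(\pi s)W_r-W_{r-1}-W_{r+1}=\frac{\sin\pi s}{\pi s}Z_r(-s).$$

Multiplying by $Z(s)^{\mathsf T}$ and continuing in $s$ proves the first identity in (12). The second follows because $\mathbf C$ is symmetric and the scalar factor in (11) has squared modulus $e^{-\pi|\omega|}\sinh(\pi\omega)/\pi\omega$ at $s=\mathrm i\omega$.

**Part (ii).** By (A.1) and Stirling's formula, $\mathrm{diag}(e^{B_rs})G(s)=O+O(1/s)$. This matrix is invertible for $\mathrm{Re}\,s\ge0$, by (A.2) and (12). On the imaginary axis its derivative is $O(1/s)$ at infinity, by Cauchy's estimate, and is at most logarithmically singular at zero. Its inverse has the same properties.

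After the limits at infinity are subtracted, both matrices belong to the Hardy space $H^2$ and have square integrable derivatives on the axis. By the Paley–Wiener and Plancherel theorems, they are transforms of functions $f$ on $(0,\infty)$ with $(1+t)f\in L^2$. Hence $f\in L^1$. The matrices are unchanged by a rescaling of $\eta$, so Lemma 2 makes the bounds uniform.

**Part (iii).** Let $d=\eta_r-\eta_{r+1}$. Isolating the endpoint singularities gives, up to $O(s^2)$,

$$Z_{rr}=1+s\ln|d\,\Pi'(\eta_r)|,\qquad Z_{r,r+1}=-1-s\ln|d\,\Pi'(\eta_{r+1})|,\qquad Z_{ra}=s\ln\Big|\frac{\eta_a-\eta_{r+1}}{\eta_a-\eta_r}\Big|,$$

where $a\ne r,r+1$ in the last formula. These give the first and third statements in (13).

For the second, take the branch $\Pi^{1/N}=p+O(1/p)$, which is analytic off $[\eta_N,\eta_1]$. Its boundary values on $I_r$ are $e^{\pm\mathrm i\pi r/N}|\Pi|^{1/N}$. Integrating $\Pi^{1/N}/(\eta_a-p)$ around the cut and taking the residue at infinity gives $Z(1/N)^{\mathsf T}m=\pi\eta/N$. The definition (7) of $\Lambda$ completes the proof. ∎

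## Appendix B. The thermal correction

Here $\phi$ denotes the ground state solution, and $\kappa'$ is a small positive constant.

We showed that $\phi_r'(B_r)\asymp|h|$ for $r\ge1$. By (6) and (16), the functions $\phi_r''$, $\rho_r$ and $\rho_r'$ are $O(|h|)$ within distance one of $\pm B_r$. So $|\phi_r'|\asymp|h|$ on neighbourhoods of $\pm B_r$ of fixed length. Outside them, $|\phi_r|\ge\kappa'|h|$ by monotonicity. The charge component obeys the same bounds with $|h|$ replaced by $1$, and it grows quadratically. The longer strings satisfy $\phi_{r,n}\ge\epsilon n|h|/2$.

Seek a solution $\phi+\delta$ of (3) with $\|\delta\|_*:=\sup_j\|\delta_j\|/n_j\le T$. The equations become

$$(1+K\chi)\delta=K*\mathcal N(\delta),\qquad \mathcal N_j(\delta)=L(\phi_j+\delta_j)+\phi_j^-+\chi_j\delta_j .\tag{B.1}$$

Put $\lambda_j=e^{n_j-|\phi_j|/T}$. On this ball,

$$\mathcal N_j(0)=T\ln(1+e^{-|\phi_j|/T})\le T\lambda_j,\qquad |\partial\mathcal N_j/\partial\delta_j|\le\lambda_j .$$

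Near the spin Fermi points $\lambda_j$ has $L^1$ norm $O(T/|h|)$, and $\|\lambda_0\|_1=O(T)$. Elsewhere $\lambda_j=O(e^{-\kappa'n_j|h|/T})$.

We also have $\|K_{jl}\|_1+\|K_{jl}\|_\infty=O(n_j)$. By Lemma 5, the map $\delta\mapsto(1+K\chi)^{-1}K*\mathcal N(\delta)$ has Lipschitz constant $O(T/|h|)$ and sends $0$ to a point of norm $O(T^2/|h|)$. For small $T/|h|$ it is a contraction of the ball. Its fixed point satisfies $\|\delta\|_*=O(T^2/|h|)$.

The change of pressure is $\frac c{4\pi^2}\int(\mathcal N_0-\chi_0\delta_0)\,dx$. Integrate (B.1) against $\chi\rho$, and use (9) and the symmetry of $K$. This gives the exact relation

$$P-P|_{T=0}=\sum_j\int\rho_j\,\mathcal N_j(\delta)\,dx .$$

By (16), $\|\chi\rho\|_1=O(1)$. So $\|\rho_j\|_1=O(n_j)$ for all spin components. Replacing $\mathcal N(\delta)$ by $\mathcal N(0)$ therefore costs

$$O\big(\|\delta\|_*(T+e^{-\kappa'|h|/T})\big).$$

The regions away from the Fermi points contribute $O(Te^{-\kappa'|h|/T})$. Near $\pm B_r$ we change variable to $\phi_r/T$ and use $\int_{-\infty}^\infty\ln(1+e^{-|t|})\,dt=\pi^2/6$. The two points together contribute

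$$\frac{\pi^2T^2}3\,\frac{\rho_r(B_r)}{\phi_r'(B_r)}+O\Big(\frac{T^3}{|h|}\Big)=\frac{\pi T^2}{6v_r}+O\Big(\frac{T^3}{|h|}\Big).$$

Summing over $r=0,\dots,N-1$ proves (18). ∎
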